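\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\arsinh}{\operatorname{arsinh}}
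\newcommand{\rep}{\mathrm{rep}}

\begin{document}

\title[A short proof of Ch\'eritat's theorem]{A short proof of Ch\'eritat's
theorem on parabolic renormalization in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Inou and Shishikura, Ch\'eritat found for each critical
degree $d\geq2$ a class of maps whose covering structure is strictly enlarged by
parabolic renormalization. We give a shorter proof. We embed the immediate basin
of the given map in a Blaschke model, and show that the image is large by a
logarithmic form of the Schwarz lemma. This requires neither a deformation of the
map nor a combinatorial study of the cover.
\end{abstract}

\maketitle
\tableofcontents

Notations: $D(z,s)$ is the open Euclidean disk of center $z$ and radius $s$,
$\D_r=D(0,r)$ and $\D=\D_1$. We write $\HH=\{\Im z>0\}$, $\Pi_m=\{\Re z>m\}$,
$T_1(z)=z+1$, $E(z)=e^{2\pi iz}$, and $f^*(z)=\overline{f(\bar z)}$ for a map $f$.
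An integer $d\geq2$ is fixed throughout. The letters $C$ and $c$ denote positive
constants that depend only on $d$ and may change from line to line.

Conventions: the hyperbolic metric of $\D$ is $|dz|/(1-|z|^2)$. A hyperbolic
domain $U$ has density $\rho_U$ and distance $\dist_U$. If $D(z,s)\subset U$ then
$\rho_U(z)\leq1/s$. If $U\subset\C^*$ is simply connected, Koebe's theorem gives
$\rho_U(z)\geq1/(4|z|)$, so any branch of the logarithm on $U$ satisfies
\begin{equation}\label{eq:koebe}
|\log z-\log z'|\leq4\dist_U(z,z').
\end{equation}

\section{Introduction}

\subsection{Structures}

We use the language of \cite{Ch}, with one marked point and target $\C$. Consider
pairs $(p,f)$, where $f$ is a nonconstant holomorphic function on a Riemann surface
and $p$ is a point of that surface. Suppose that $f_1=f_2\circ\phi$ for an injective
holomorphic map $\phi:\dom f_1\to\dom f_2$ with $\phi(p_1)=p_2$. Then $(p_2,f_2)$ is
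said to have \emph{at least the structure} of $(p_1,f_1)$. If $\phi$ is onto, the
pairs are equivalent, and a \emph{structure} is an equivalence class. In general the
first structure is a \emph{sub-structure} of the second. It is \emph{relatively
compact} if the image of $\phi$ can be taken relatively compact.

\subsection{Parabolic points}\label{sec:parab}

We recall the classical local theory; see \cite[\S10]{Mi} and \cite{S2}. Let
$f(z)=z+az^2+O(z^3)$ with $a\neq0$, and put
\[u(z)=-1/(az).\]
For $\alpha<\pi$ and $M$ large, there are univalent maps $\chi$ on the sector
$\Sigma=\{|\arg(W-M)|<\alpha\}$ and $\Psi$ on $-\Sigma$ that conjugate $T_1$ to $f$,
with $u(\chi(W))\sim W$ and $u(\Psi(Z))\sim Z$ at infinity. They are unique up to a
translation of the variable. Their images contain all points near $0$ in
sectors of smaller opening about the attracting and the repelling axis respectively.
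An orbit of $f$ that tends to $0$ without reaching it enters the image of $\chi$. The
same holds for the local inverse of $f$ and the image of $\Psi$. We use these facts
for one map at a time, and never need $M$ to be uniform.

If $a=0$ and $f$ is not the identity, there are at least two attracting axes. Their
basins are disjoint, and each contains the image of a univalent map $\chi$, defined on
a right half plane, that conjugates $T_1$ to $f$.

Let $a\neq0$ again. The \emph{immediate basin} is the component of the basin that
contains the image of $\chi$. The relation $\Phi_f\circ f=\Phi_f+1$ extends
$\Phi_f=\chi^{-1}$ to the whole basin. The relation $\Psi_f(Z+1)=f(\Psi_f(Z))$
extends $\Psi_f=\Psi$ as far as the iterates of $f$ are defined. The \emph{horn map}
is $h_f=\Phi_f\circ\Psi_f$. Its domain is invariant under $T_1^{\pm1}$ and contains an
upper and a lower half plane, and $h_f$ commutes with $T_1$. The map $\cH_f$ defined by
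$\cH_f\circ E=E\circ h_f$ extends to $0$ and $\infty$, fixing each with local degree one.

The \emph{upper parabolic renormalization} of $f$ is the restriction of $\cH_f$ to the
component of its domain that contains $0$. The \emph{lower} one is obtained in the
same way from $z\mapsto1/\cH_f(1/z)$. Both are defined up to linear maps on the left
and on the right, and a choice of these is a \emph{normalization}.

\subsection{The universal structure}

The Blaschke product
\[B_d(z)=\left(\frac{(d+1)z+(d-1)}{(d-1)z+(d+1)}\right)^d\]
has a parabolic point at $1$. It has an upper renormalization $F:\D\to\C$ with $F(0)=0$
and $F'(0)=1$, whose construction we recall in Section~\ref{sec:model}. The structure of
$(0,F)$ is called \emph{universal}. Indeed, after normalization it is shared by the upper
renormalizations of all maps that are conjugate to $B_d$ on their immediate basin; see
\cite{S1,LY,Ch}. For $0<r\leq1$ let
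\[\cF(r)=\{F\circ\phi^{-1}\ :\ \phi:\D_r\to\C\text{ is univalent},\ \phi(0)=0,\
\phi'(0)=1\}.\]
These are exactly the maps with the structure of $(0,F|_{\D_r})$ that are defined on a
subset of $\C$ and fix their marked point with multiplier one.

\subsection{Earlier work}

The class $\cF(1)$ is invariant under parabolic renormalization. This goes back to
Shishikura \cite{S1}; see also Lanford and Yampolsky \cite{LY}, and Ch\'eritat and Roesch
\cite{CR} for several critical points. To perturb the multiplier one needs more: a
structure that renormalization \emph{enlarges}. Inou and Shishikura \cite{IS} found one for
$d=2$ by explicit estimates, and Yang \cite{Ya} did so for $d=3$.

Ch\'eritat \cite{Ch} treated all degrees, using the classes $\cF(r)$ with $r$ close to $1$.
His proof has two parts. The first concerns maps in $\cF(1)$. A study of the chessboard
decomposition of $F$ shows that the relevant orbits stay in a hyperbolic disk of
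logarithmically small radius. The second part joins a map of $\cF(r)$ to a map of $\cF(1)$ by
a path of maps, and shows that these orbits survive along the path.

We keep Ch\'eritat's classes, and his insight that a logarithmic gain in hyperbolic distance
drives the theorem. We obtain the gain differently, from two ideas of Teichm\"uller. A point
of a disk can be pushed over a hyperbolic distance $L$ by a quasiconformal map that fixes the
boundary and has dilatation of order $L^2$; see \cite{Te}, and \cite{Yao} for a sharp
comparison. On the thrice punctured sphere, the logarithm of the dilatation bounds the
hyperbolic displacement; see \cite[Ch.~III]{Ah} and \cite{Kr}. The resulting estimate,
Lemma~\ref{lem:log}, involves no dynamics. It therefore applies directly to maps of $\cF(r)$,
and no deformation is needed. Building a conjugacy to $B_d$ by successive pull-backs is a
classical device, for which see \cite{DH,S1,LY}. Here we apply it to a map that has only part
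of the covering structure.

\subsection{Main Theorem}

\begin{mainthm}[Ch\'eritat]
For every integer $d\geq2$ there are structures $\cA$ and $\cB$ such that:
\begin{enumerate}
\item $\cB$ is a sub-structure of the universal structure, and $\cA$ is a relatively compact
sub-structure of $\cB$;
\item the maps in $\cA$ and $\cB$ have connected and simply connected domains;
\item each of these maps has exactly one critical value, and all its critical points have local
degree $d$;
\item if $f$ in $\cA$ is defined on a subset of $\C$ and fixes its marked point with multiplier
one, then, after suitable normalizations, its upper parabolic renormalization has at least the
structure $\cB$, and its lower one has at least the structure conjugate to $\cB$ by
$z\mapsto\bar z$.
\end{enumerate}
\end{mainthm}

We will prove it in the following form.

\begin{theorem}\label{thm:precise}
The Main Theorem holds for the structures $\cA$ of $(0,F|_{\D_{1-\epsilon}})$ and $\cB$ of
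$(0,F|_{\D_{1-\epsilon'}})$, where $\epsilon>0$ is small enough in terms of $d$ and
$\epsilon'=\exp(-\epsilon^{-1/5})$.
\end{theorem}

Apart from Section~\ref{sec:parab} and elementary facts on univalent functions and hyperbolic
geometry, the only result we quote is the theorem of Ahlfors and Bers, stated in
Section~\ref{sec:log}.

\section{The model}\label{sec:model}

This section is classical. We include proofs in order to be self-contained.

\subsection{A change of variable}

Setting $z=(w-di)/(w+di)$ conjugates $B_d$ to the map $B:\HH\to\HH$ given by
\[\frac{B(w)-di}{B(w)+di}=\left(\frac{w-i}{w+i}\right)^d,
\qquad\text{that is,}\qquad B(\cot t)=d\cot(dt).\]
It is proper of degree $d$, and its only critical point in $\HH$ is $i$, with value $di$. The
second formula gives the partial fraction expansion
\begin{equation}\label{eq:B}
B(w)=w+\sum_{j=1}^{d-1}\frac{b_j}{x_j-w},\qquad x_j=\cot\frac{j\pi}{d},\quad b_j=1+x_j^2.
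\end{equation}
Here $|x_j|<d$, and $b=\sum b_j=(d^2-1)/3$ satisfies $1\leq b\leq d^2$.

\subsection{Fatou coordinates and the map $F$}

The map $B$ is odd and $B(w)=w-b/w+O(w^{-3})$. In the variable $q=-w^2/(2b)$ it becomes a germ
$q\mapsto q+1+O(1/q)$, to which Section~\ref{sec:parab} applies. We obtain maps conjugating $T_1$
to $B$, with
\[\chi_B(W)\sim i\sqrt{2bW},\qquad\Psi_B(Z)\sim-\sqrt{-2bZ}\]
in the respective sectors. We take $\Psi_B$ real on the real axis. Its extension then preserves
$\HH$, the lower half plane and $\R\cup\{\infty\}$. By the Schwarz lemma every orbit in $\HH$ stays
at bounded hyperbolic distance from an orbit in the image of $\chi_B$, hence enters this image.
So $\Phi_B=\chi_B^{-1}$ extends to $\HH$.

As long as $\chi_B(\Pi_t)$ misses $di$, an inverse branch of $B$ extends $\chi_B$ univalently to
$\Pi_{t-1}$. By Liouville's theorem this cannot go on forever, so $di$ is reached. Translate the
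variable so that $\chi_B(0)=di$. Then $\chi_B(\Pi_0)$ misses $di$, and therefore
\[\chi_B\text{ is univalent on }\Pi_{-1},\qquad\Phi_B(di)=0.\]
Let $h_B=\Phi_B\circ\Psi_B:\HH\to\C$. The map $F:\D\to\C$ is defined by
\begin{equation}\label{eq:F}
F\circ E=v\cdot E\circ h_B,\qquad F(0)=0,
\end{equation}
where $v\in\C^*$ is chosen so that $F'(0)=1$. It vanishes only at $0$.

\subsection{The covering property}

The following is the standard covering property of horn maps; compare \cite{S1,BE,LY,CR}.

\begin{proposition}\label{prop:cover}
Let $V\subset\C^*$ be a simply connected domain and $V'$ a component of $F^{-1}(V)$. Either
$F:V'\to V$ is an isomorphism, or it is equivalent to $z\mapsto z^d$ on $\D$, with critical value
$v$. In particular $F$ is a covering over $\C\setminus\{0,v\}$.
\end{proposition}

\begin{proof}
Let $D$ be a round disk of radius less than $1/2$, and $D'$ a component of $h_B^{-1}(D)$. We show
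that $h_B:D'\to D$ is an isomorphism, or is equivalent to $z^d$ with an integer critical value.
By \eqref{eq:F} this gives the statement for small disks $V$. The general case follows, because
for $v\in V$ a small punctured disk at $v$ carries the fundamental group of $V\setminus\{v\}$.

For $n\in\Z$ let $D_n$ be the component of $\Phi_B^{-1}(D+n)$ containing $\Psi_B(D'+n)$. Then $D_n$
is a component of $B^{-1}(D_{n+1})$. For large $n$ it equals $\chi_B(D+n)$, and at most one $D_n$
contains $di$. Hence each $\Phi_B:D_n\to D+n$ has the asserted form, and there is $n_0$ such that
$B:D_{n-1}\to D_n$ is an isomorphism for $n\leq n_0$. It remains to see that
$Z\mapsto\Psi_B(Z+n_0)$ is a bijection from $D'$ to $D_{n_0}$.

If $Z,Z'\in D'$ have the same image, then $\Psi_B(Z+n)=\Psi_B(Z'+n)$ for all $n\leq n_0$, so $Z=Z'$.
For surjectivity, fix $Z_0\in D'$ and a path in $D_{n_0}$ starting at $\Psi_B(Z_0+n_0)$. Its pull-backs
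to $D_n$ have bounded hyperbolic length in $\HH$. They start at $\Psi_B(Z_0+n)$, which tends to $\infty$
tangentially to the negative axis as $n\to-\infty$. So they eventually lie in the image of a left half
plane on which $\Psi_B$ is univalent. Thus the path lifts to $D'$.
\end{proof}

\section{Proof}

\subsection{Outline}

Let $f=F\circ\phi^{-1}\in\cF(r)$ with $r=1-\epsilon$ close to $1$.
\begin{enumerate}
\item The immediate basin of $f$ is conformally conjugate to a forward invariant subdomain $\Omega$ of
the model $(\HH,B)$. This domain stops only where an inverse branch of $F$ leaves $\D_r$.
\item The domain $\Omega$ contains a wedge that is extremely close to the whole of $\HH$. To see this
we lower the wedge until it touches $\partial\Omega$, and apply the logarithmic Schwarz lemma at the
contact point.
\item The wedge contains almost all of a fundamental domain far out in the repelling petal of $B$. The
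conjugacy sends this part into the repelling petal of $f$, so $h_f$ contains a copy of almost all of $h_B$.
\end{enumerate}

\subsection{Toolkit}

\subsubsection{A logarithmic Schwarz lemma}\label{sec:log}

Let $X=\C\setminus\{0,v\}$ and let $\cM$ be the open unit ball of $L^\infty(\C)$. For $\mu\in\cM$ there is
a unique quasiconformal homeomorphism $k^\mu$ of the sphere that has Beltrami coefficient $\mu$ and fixes
$0$, $v$ and $\infty$. For each $p\in X$, the map $\mu\mapsto k^\mu(p)\in X$ is continuous on $\cM$ and
holomorphic on complex lines. This is the theorem of Ahlfors and Bers \cite{AB}.

\begin{lemma}\label{lem:push}
Let $V\subset X$ be a simply connected domain and $G:V\to\D$ an inverse branch of $F$. For $p,q\in V$,
\[\dist_\D(G(p),G(q))\leq\log\bigl(1+2\dist_V(p,q)\bigr).\]
\end{lemma}

\begin{proof}
By exhaustion we may assume that $V$ is bounded by an analytic Jordan curve in $X$, and that $p\neq q$. Let
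$\alpha$ be the conformal map from the strip $\{|\Im z|<1\}$ onto $V$ with $\alpha(0)=p$ and $\alpha(\tau)=q$,
where $\tau=\frac4\pi\dist_V(p,q)$. For $0\leq t\leq\tau$ the shear
\[\sigma_t(z)=z+t(1-|\Im z|)\]
is a homeomorphism of the closed strip that fixes its boundary and its two ends. Its Beltrami coefficient is
$\mp it/(2\pm it)$ on $\{\pm\Im z>0\}$.

Extend $\alpha\circ\sigma_t\circ\alpha^{-1}$ by the identity outside $V$. Since analytic curves are removable, we
get a quasiconformal homeomorphism of the sphere. It fixes $0,v,\infty$, so it equals $k^{\mu_t}$, where
$t\mapsto\mu_t$ is a continuous path in $\cM$ with
\[\|\mu_t\|=\frac{t}{\sqrt{4+t^2}},\qquad k^{\mu_t}(p)=\alpha(t).\]

The ball $\cM$ is convex and $F$ is a covering over $X$. Hence $\mu\mapsto k^\mu(p)$ lifts under $F$ to a map
$e:\cM\to\D$ with $e(0)=G(p)$. Uniqueness of path lifting gives $e(\mu_t)=G(\alpha(t))$. The Schwarz lemma for
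$z\mapsto e(z\mu_\tau/\|\mu_\tau\|)$ now yields
\[\dist_\D(G(p),G(q))\leq\artanh\|\mu_\tau\|=\arsinh(\tau/2)\leq\log(1+\tau).\qedhere\]
\end{proof}

We now allow $V$ to contain the critical value.

\begin{lemma}\label{lem:log}
Let $V\subset\C^*$ be a simply connected domain and $V'$ a component of $F^{-1}(V)$. For $z,z'\in V'$,
\[\dist_\D(z,z')\leq C+2\log\bigl(1+\dist_{V'}(z,z')\bigr).\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cover} there is a conformal map $\beta:\D\to V'$ such that $F\circ\beta$ is univalent and
omits $v$ on every open sector $S\subset\D$ with vertex $0$ and angle $2\pi/d$. (If $v\in V$, send $0$ to its
preimage.)

First let $p\in\D$ and $p'\in[0,p]$, and take $S$ bisected by the radius through $p$. At a point $x$ of this radius
with $|x|\geq1/2$, the sector contains the disk of radius $(1-|x|)\sin(\pi/d)$. So $\rho_S(x)\leq d\,\rho_\D(x)$.
Apply Lemma~\ref{lem:push} to $F(\beta(S))$ for the part of $[p',p]$ outside $\D_{1/2}$, and the Schwarz lemma for
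the rest, whose hyperbolic length is less than $1$. We get
\begin{equation}\label{eq:radial}
\dist_\D(\beta(p'),\beta(p))\leq1+\log\bigl(1+2d\,\dist_\D(p',p)\bigr).
\end{equation}

Now write $z=\beta(p)$ and $z'=\beta(q)$. The inscribed circle of the hyperbolic triangle $0,p,q$ touches $[0,p]$ and
$[0,q]$ at points $p'$ and $q'$. (If the triangle is degenerate, let $p'=q'$ be its middle vertex.) Its radius is at
most $\frac14\log3$, so $\dist_\D(p',q')\leq1$. Also $\dist_\D(p,p')+\dist_\D(q,q')=\dist_\D(p,q)$. Apply
\eqref{eq:radial} to $p',p$ and to $q',q$, and the Schwarz lemma to $p',q'$.
\end{proof}

\subsubsection{Near the parabolic point}

Let $f=F\circ\phi^{-1}\in\cF(r)$ have an attracting axis, with corresponding map $\chi$. Let $m$ be the infimum of the
$t$ for which $\chi$ extends to a univalent map $\Pi_t\to\dom f\setminus\{0\}$. It is finite, by Liouville's theorem for
$\phi^{-1}\circ\chi$. We call $P=\chi(\Pi_m)$ the \emph{maximal petal} of the axis. The relation
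$f\circ\chi=\chi\circ T_1$ persists on $\Pi_m$. So $\phi^{-1}(P)$ lies in a component $P'$ of $F^{-1}(P)$.

\begin{lemma}\label{lem:alt}
Either $F:P'\to P$ has degree $d$, and then $v\in P$; or $\phi^{-1}\circ\chi$ extends to a holomorphic map
$g:\Pi_{m-1}\to\D$ with $g(\Pi_{m-1/2})\not\subset\D_r$.
\end{lemma}

\begin{proof}
If $F:P'\to P$ is an isomorphism, let $g=(F|_{P'})^{-1}\circ\chi\circ T_1$. It is univalent and omits $0$. If
$g(\Pi_{m-1/2})\subset\D_r$, then $\phi\circ g$ contradicts the definition of $m$.
\end{proof}

\begin{lemma}\label{lem:local}
There are $r_0<1$ and $a_0,\kappa>0$ with the following property. If $r\geq r_0$ and
$f=F\circ\phi^{-1}=z+az^2+\cdots\in\cF(r)$, then $|a|\geq a_0$, the map $f$ is defined and univalent on a neighborhood of
$\overline{\D_\kappa}$, and for $0<|z|\leq\kappa$,
\[|\phi^{-1}(z)|\leq\frac12,\qquad\left|\frac{f(z)}z-1\right|\geq\frac{a_0|z|}2,\qquad
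|u(f(z))-u(z)-1|\leq\frac1{10}.\]
\end{lemma}

\begin{proof}
Consider first $r=1$. By Proposition~\ref{prop:cover}, $F$ maps $\D$ onto $\C$. So $F$ is not univalent, and $f$ is not the
identity. The second case of Lemma~\ref{lem:alt} is impossible when $r=1$, so every attracting axis attracts $v$. Hence there
is only one axis, and $a\neq0$.

Write $F=z+F_2z^2+\cdots$ and $\phi=z+\phi_2z^2+\cdots$, so that $a=F_2-\phi_2$. The univalent maps $z/(1-tz)^2$, $|t|\leq1$,
realize every value $|\phi_2|\leq2$. Therefore $|F_2|>2$. For general $r$, Bieberbach's inequality gives $|\phi_2|\leq2/r$.
Choose $r_0\geq1/2$ so that $a_0=|F_2|-2/r_0>0$.

By Koebe's theorem and the Schwarz lemma, $\phi^{-1}$ is defined on $\D_{1/8}$ and satisfies $|\phi^{-1}(z)|\leq4|z|$ there. So
$|f|\leq C$ on $\D_{1/8}$. The remaining claims follow from Cauchy's estimates for $\kappa$ small.
\end{proof}

Fix $\delta>0$ with $e^{4\delta}-1<a_0\kappa/2$. The next lemma locates points that move slowly.

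\begin{lemma}\label{lem:slow}
Let $f$ be as in Lemma~\ref{lem:local}, and let $V\subset\dom f\setminus\{0\}$ be a simply connected domain with $f(V)\subset V$.
Let $\Gamma\subset V$ be a connected set that accumulates at $0$. If $\dist_V(z,f(z))\leq\delta$ for all $z\in\Gamma$, then
$\Gamma\subset\D_\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, $|f(z)/z-1|<a_0\kappa/2$ on $\Gamma$. By Lemma~\ref{lem:local}, $\Gamma$ misses the circle $|z|=\kappa$.
\end{proof}

\subsection{Step 1: embedding the basin in the model}

From now on $f=F\circ\phi^{-1}\in\cF(r)$, where $r=1-\epsilon$ is close enough to $1$ in terms of $d$ alone. Let $A$ be the
immediate basin of $f$.

\begin{proposition}\label{prop:embed}
There are a simply connected domain $\Omega\subset\HH$ with $di\in\Omega$ and $B(\Omega)\subset\Omega$, and a conformal isomorphism
$\zeta:\Omega\to A$, such that:
\begin{enumerate}
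\item $f\circ\zeta=\zeta\circ B$ and $\zeta(di)=v$; if $\Phi_f$ is normalized by $\Phi_f(v)=0$, then $\Phi_f\circ\zeta=\Phi_B$;
\item $\phi^{-1}\circ\zeta$ extends to an isomorphism $g$ from $B^{-1}(\Omega)$ onto a component of $F^{-1}(A)$;
\item $|g|\geq r$ on $\partial\Omega\cap B^{-1}(\Omega)$;
\item for each $\theta>0$, $\Omega$ contains all sufficiently large $w$ with $\Im w\geq\theta|\Re w|$, and $\zeta(w)\to0$ as
$w\to\infty$ in this sector.
\end{enumerate}
\end{proposition}

In (4), ``sufficiently large'' may depend on $f$.

\begin{proof}
\emph{The first petal.} Let $P=\chi(\Pi_m)$ be the maximal petal and $N=1/(2\delta)$. If $\Re W\geq m+N$ then
$\dist_{\Pi_m}(W,W+1)\leq\delta$. So Lemmas~\ref{lem:slow} and~\ref{lem:local} give $|\phi^{-1}\circ\chi|\leq1/2$ on this closed half
plane. Every point of $\Pi_{m-1/2}$ lies within $\Pi_{m-1}$-distance $\frac12\log(2N+2)$ of it. By the Schwarz lemma, the second case
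of Lemma~\ref{lem:alt} is thus impossible for $r$ close to $1$.

So $F:P'\to P$ has degree $d$. Translate the variable so that $\chi(0)=v$; then $m<0$. Also $m\geq-1$, since otherwise
$\phi^{-1}(\chi(-1))$ would be a noncritical preimage of $v$ in $P'$. We may therefore set
\[\Omega_0=\chi_B(\Pi_m),\qquad A_0=P,\qquad\zeta=\chi\circ\chi_B^{-1}:\Omega_0\to A_0.\]

\emph{Pulling back.} Suppose $\zeta$ has been extended to a conformal conjugacy $\Omega_k\to A_k$. Here $\Omega_k\supset\Omega_0$ is simply
connected and forward invariant, and $A_k\not\ni0$ is the component of $f^{-k}(P)\cap\dom f$ containing $P$. Let $A_k'$ be the component of
$F^{-1}(A_k)$ containing $\phi^{-1}(A_k)$. It contains $P'$, hence a critical point. So both maps
\[\zeta\circ B:B^{-1}(\Omega_k)\to A_k\qquad\text{and}\qquad F:A_k'\to A_k\]
are equivalent to $z^d$, with critical value $v$. There is thus an isomorphism $g:B^{-1}(\Omega_k)\to A_k'$ with $F\circ g=\zeta\circ B$. We can
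choose it to agree with $\phi^{-1}\circ\zeta$ near one noncritical point of $\Omega_0$, and then it does so on all of $\Omega_k$.

Let $\Omega_{k+1}$ be the component of $\{|g|<r\}$ containing $\Omega_k$. It is simply connected by the maximum principle, and
$B(\Omega_{k+1})\subset\Omega_k$. The map $\zeta=\phi\circ g$ extends the conjugacy to $\Omega_{k+1}$. Its image $A_{k+1}$ is the component of
$f^{-1}(A_k)$ containing $A_k$. Equivalently, it is the component of $f^{-k-1}(P)$ containing $P$. This continues the induction.

\emph{The union.} Let $\Omega=\bigcup\Omega_k$. Every compact path in $A$ is mapped into $P$ by some iterate, so $\bigcup A_k=A$. The relation
$\Phi_f\circ\zeta=\Phi_B$ holds on $\Omega_0$, hence on $\Omega$. This proves (1). The successive maps $g$ extend each other. Every compact path in
$F^{-1}(A)$ lies in some $F^{-1}(A_k)$, so $\bigcup A_k'$ is a component of $F^{-1}(A)$. This proves (2).

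Suppose that $w\in\partial\Omega\cap B^{-1}(\Omega)$ and $|g(w)|<r$. Take a small disk about $w$ on which $|g|<r$. For large $k$ it lies in
$B^{-1}(\Omega_k)$ and meets $\Omega_k$, so it lies in $\Omega_{k+1}$. This is absurd, and (3) follows.

Finally, for any $\alpha<\pi$, both $\chi$ and $\chi_B$ are defined on a sector $\Sigma=\{|\arg(W-M)|<\alpha\}$, and $\chi(\Sigma)\subset A$. The identity
$\zeta^{-1}\circ\chi=\chi_B$ holds on a right half plane, hence on $\Sigma$. So $\chi_B(\Sigma)\subset\Omega$, and (4) follows from
$\chi_B(W)\sim i\sqrt{2bW}$.
\end{proof}

\subsection{Step 2: the image contains a wide wedge}

For $0<\theta\leq1$ define the $2$-Lipschitz function $\hgt$ and the wedge $\cW_\theta$ by
\[\hgt(w)=\Im w-\theta|\Re w|,\qquad\cW_\theta=\{w:\hgt(w)>7d\theta\}.\]
These wedges increase to $\HH$ as $\theta$ decreases to $0$.

\begin{lemma}\label{lem:height}
If $\hgt(w)\geq6d\theta$, then $\displaystyle\hgt(B(w))\geq\hgt(w)+\frac{\theta}{4(d+|w|)}$.
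\end{lemma}

\begin{proof}
Let $S=\sum b_j|w-x_j|^{-2}$, so that $S\geq(d+|w|)^{-2}$. By \eqref{eq:B},
\[\Im(B(w)-w)=S\Im w,\qquad\Re(B(w)-w)=\sum_jb_j\frac{x_j-\Re w}{|w-x_j|^2}.\]
If $|\Re w|\geq2d$, the last sum has sign opposite to $\Re w$ and modulus at most $b/d\leq d$. Otherwise its modulus is at most $3dS$. In both cases
$|\Re B(w)|\leq|\Re w|+3dS$. Hence
\[\hgt(B(w))-\hgt(w)\geq(\Im w-3d\theta)S\geq\frac{\Im w}{2(d+|w|)^2}.\]
To conclude, note that $2\Im w\geq\theta(6d+|\Re w|)+\theta\Im w\geq\theta(d+|w|)$.
\end{proof}

\begin{proposition}\label{prop:wedge}
There is $c>0$ such that $\cW_\theta\subset\Omega$ whenever $1+\log(1/\theta)<c\,\epsilon^{-1/4}$.
\end{proposition}

\begin{proof}
Suppose $\cW_\theta\not\subset\Omega$. By Proposition~\ref{prop:embed}(4), the set $\overline{\cW_\theta}\setminus\Omega$ is compact. Let $w_0$ maximize
$\hgt$ on it, and put
\[y=\hgt(w_0)\geq7d\theta,\qquad\lambda=\frac1{d+|w_0|},\qquad s=\frac{\theta\lambda}{20},\qquad w_t=w_0+it.\]
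Then $\{\hgt>y\}\subset\Omega$. In particular
\begin{equation}\label{eq:cone}
D(w_t,t/2)\subset\Omega\qquad(t>0),
\end{equation}
and $w_0\in\partial\Omega$.

\emph{There is room around $w_0$.} If $|w-w_0|<s$, then $\hgt(w)\geq6d\theta$ and $d+|w|\leq2/\lambda$. Lemma~\ref{lem:height} gives
$\hgt(B(w))\geq y-2s+\theta\lambda/8>y$. Thus $D(w_0,s)\subset B^{-1}(\Omega)$, and Proposition~\ref{prop:embed}(3) gives
\begin{equation}\label{eq:exit}
|g(w_0)|\geq r.
\end{equation}
By \eqref{eq:cone} and $\Omega\subset B^{-1}(\Omega)$, the domain $B^{-1}(\Omega)$ contains the disk about $w_t$ of radius $\max(s-t,t/2)\geq(s+t)/5$.
Integrating along the vertical segment,
\begin{equation}\label{eq:length}
\dist_{B^{-1}(\Omega)}(w_0,w_t)\leq5\log(1+t/s).
\end{equation}

\emph{Slightly above $w_0$, points move slowly.} Fix $N\geq8d^2$ with $\artanh(4b/N)\leq\delta$, and let $t\geq N\lambda$. We claim that
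$t\,|w_t-x_j|\geq N/2$ for all $j$. If $|w_0|\geq3d$, this follows from $|w_t-x_j|\geq|w_0|-d\geq1/(2\lambda)$. Otherwise it follows from
$|w_t-x_j|\geq t\geq N/(4d)$.

By \eqref{eq:B} we get $|B(w_t)-w_t|\leq2bt/N$. With \eqref{eq:cone} this gives $\dist_\Omega(w_t,B(w_t))\leq\delta$. So Lemma~\ref{lem:slow} applies to
$V=A$ and $\Gamma=\{\zeta(w_t):t\geq N\lambda\}$. Together with Lemma~\ref{lem:local} it yields
\begin{equation}\label{eq:anchor}
|g(w_{N\lambda})|\leq1/2.
\end{equation}

\emph{Comparison.} By \eqref{eq:length}, the points $w_0$ and $w_{N\lambda}$ are at distance at most $5\log(1+20N/\theta)$ in $B^{-1}(\Omega)$. This bound
does not depend on $w_0$. The map $g$ is an isometry from $B^{-1}(\Omega)$ to a component of $F^{-1}(A)$. So Lemma~\ref{lem:log}, \eqref{eq:exit} and
\eqref{eq:anchor} give
\[\frac12\log\frac1\epsilon\leq\dist_\D(0,g(w_0))\leq C+2\log\left(1+\log\frac1\theta\right).\]
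That is, $1+\log(1/\theta)\geq e^{-C/2}\epsilon^{-1/4}$.
\end{proof}

\subsection{Step 3: reaching the repelling petal}

\begin{proposition}\label{prop:rep}
Let $\eta>0$ be small enough in terms of $d$, and suppose that $\cW_{\eta^5}\subset\Omega$. Then there is a univalent map
$\psi:\{\Im Z>\eta\}\to\dom h_f$ that commutes with $T_1$ and satisfies $h_f\circ\psi=h_B$. The same holds with $f^*$ in place of $f$.
\end{proposition}

\begin{proof}
Put $\theta=\eta^5$ and $T=\lceil\eta^{-3}\rceil$, and let
\[Q=\{\Re Z>-3T,\ \Im Z>\eta/2\},\qquad\Lambda=\{|\Re Z+T|<1,\ \Im Z>\eta\}.\]

\emph{(a) $\Psi_B(Q)\subset\Omega$.} The asymptotics of $\Psi_B$ and Cauchy's estimates give a constant $N_0$ such that, on $\{\Re Z<-N_0\}$, the map $\Psi_B$
is univalent and
\[b|Z|\leq|\Psi_B(Z)|^2\leq4b|Z|,\qquad\Re\,(-\Psi_B^2)'(Z)\geq b.\]
Let $Z\in Q$ with $\Re Z\leq-3T+1$, and let $w=\Psi_B(Z)$. Integrating vertically from the real axis gives $2|w|\Im w\geq|\Im(w^2)|\geq b\Im Z$. Hence, for
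small $\eta$,
\[\frac{\Im w}{|w|}\geq\frac{\Im Z}{8|Z|}\geq\frac{\eta}{56T}>2\theta\qquad\text{and}\qquad|w|\geq7d.\]
So $w\in\cW_\theta\subset\Omega$. Forward invariance of $\Omega$ gives (a).

We can now define on $Q$
\[G=\zeta\circ\Psi_B,\qquad U=u\circ G.\]
Then $G(Z+1)=f(G(Z))$, and $U$ is univalent on $Q\cap\{\Re Z<-N_0\}$.

\emph{(b) $|U(Z)-Z|\leq|Z|/2$ on $\Lambda$.} Fix a constant $N>2$ with $\artanh(2/N)\leq\delta$. By Koebe's distortion theorem we may take it so large that
every univalent map $\varphi$ on a disk $D(Z,N/2)$ satisfies
\begin{equation}\label{eq:dist}
|\varphi(Z+1)-\varphi(Z)-\varphi'(Z)|\leq|\varphi'(Z)|/20.
\end{equation}
Let $Q_N=\{\Re Z\geq-2T,\ \Im Z\geq N\}$. For $Z\in Q_N$ we have $D(Z,N/2)\subset Q$, so $\dist_A(G(Z),f(G(Z)))\leq\delta$. The set $G(Q_N)$ is connected
and forward invariant, so it accumulates at $0$. By Lemmas~\ref{lem:slow} and~\ref{lem:local}, it lies in $\D_\kappa$ and
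\begin{equation}\label{eq:step}
|U(Z+1)-U(Z)-1|\leq1/10\qquad(Z\in Q_N).
\end{equation}

For small $\eta$, the domain $\Omega$ contains a fixed wedge that contains both $di$ and $\Psi_B(iN)$. So $\dist_A(v,G(iN))\leq C$. By \eqref{eq:koebe} and
$|a|\geq a_0$, we get $|U(iN)|\leq C$. Summing \eqref{eq:step} from $Z_0=-T+iN$ to $iN$ gives
\[|U(Z_0)-Z_0|\leq T/10+C.\]
By \eqref{eq:dist} and \eqref{eq:step}, $|U'-1|\leq1/5$ on the convex set $\Lambda\cap Q_N$, which contains $Z_0$.

For $Z\in\Lambda\setminus Q_N$, let $Z_1=\Re Z+iN$. The map $U$ is univalent on $D(Z_1,N-\eta/2)$, and $Z$ is at distance at least $\eta/2$ from the boundary of
this disk. Koebe's growth theorem gives $|U(Z)-U(Z_1)|\leq C\eta^{-2}$. Altogether, for $Z\in\Lambda$ and small $\eta$,
\[|U(Z)-Z|\leq\frac T{10}+\frac{\Im Z}5+C\eta^{-2}\leq\frac{|Z|}2,\]
since $|Z|\geq\max(T-1,\Im Z)$ and $T\geq\eta^{-3}$.

\emph{(c) $G(\Lambda)$ lies in a repelling petal.} Let
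\[\cP=\{z\neq0:\ \Re u(z)-|\Im u(z)|<-8/(a_0\kappa)\}.\]
Then $\cP\subset\D_{\kappa/4}\subset f(\D_\kappa)$, so $\ell=(f|_{\D_\kappa})^{-1}$ is defined on $\cP$. By Lemma~\ref{lem:local}, $\ell$ decreases
$\Re u-|\Im u|$ by at least $4/5$. Hence $\ell(\cP)\subset\cP$ and $\ell^n\to0$ on $\cP$. For large $n$, the formula $\Phi_\rep=\Psi^{-1}\circ\ell^n+n$
therefore defines a holomorphic function on $\cP$. It satisfies
\[\Psi_f\circ\Phi_\rep=\mathrm{id},\qquad\Phi_\rep\circ\ell=\Phi_\rep-1.\]
By (b), on $\Lambda$ we have $|\arg(-U)|\leq2\pi/3$ and $|U|\geq(T-1)/2$. So $\Re U-|\Im U|\leq-|U|/3\leq-(T-1)/6$, and $G(\Lambda)\subset\cP$ for small $\eta$.

\emph{(d) The map $\psi$.} Set $\psi=\Phi_\rep\circ G$ on $\Lambda$. If $Z$ and $Z+1$ both lie in $\Lambda$, then $G(Z)=\ell(G(Z+1))$, so $\psi(Z+1)=\psi(Z)+1$.
Thus $\psi$ extends to a holomorphic map on $\{\Im Z>\eta\}$ that commutes with $T_1$.

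On $\Lambda$ we have $\Psi_f\circ\psi=G$, with values in $A$. So $\psi(\Lambda)\subset\dom h_f$, and by translation invariance the whole image of $\psi$ lies in
$\dom h_f$. The image of $\Psi_f\circ\psi$ is then a connected subset of the basin that meets $A$, so it lies in $A$. By the identity theorem,
\begin{equation}\label{eq:global}
\zeta^{-1}\circ\Psi_f\circ\psi=\Psi_B\qquad\text{on }\{\Im Z>\eta\}.
\end{equation}
Composing with $\Phi_B=\Phi_f\circ\zeta$ gives $h_f\circ\psi=h_B$. If $\psi(Z)=\psi(Z')$, then \eqref{eq:global} gives $\Psi_B(Z-n)=\Psi_B(Z'-n)$ for all $n$. Taking
$n$ large, we get $Z=Z'$.

\emph{(e) The map $f^*$.} The reflection $w\mapsto-\bar w$ commutes with $B$, preserves the wedges and fixes $di$. It changes $\Phi_B$ into its complex conjugate. So
$w\mapsto\overline{\zeta(-\bar w)}$ has the properties of Proposition~\ref{prop:embed}(1) for $f^*$, with $\bar v$ in place of $v$, on a domain that contains
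$\cW_\theta$. Parts (a)--(d) used only these properties, Lemma~\ref{lem:slow}, and the estimates on $f$ in Lemma~\ref{lem:local}. The last two are unaffected by complex
conjugation, so the proof applies to $f^*$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
For small $\epsilon$ we have $0<\epsilon'<\epsilon$, which gives items (1) and (2) of the Main Theorem. The map $F$ has a critical point, as we saw in Step~1. For small
$\epsilon$ this point lies in $\D_{1-\epsilon}$, and item (3) follows from Proposition~\ref{prop:cover}.

For item (4), let $f\in\cF(1-\epsilon)$. By Lemma~\ref{lem:local}, $f''(0)\neq0$, so both renormalizations are defined. Put $\eta=\epsilon'/(2\pi)$. For small $\epsilon$,
\[1+\log(1/\eta^5)=5\epsilon^{-1/5}+O(1)<c\,\epsilon^{-1/4}.\]
So Proposition~\ref{prop:wedge} gives $\cW_{\eta^5}\subset\Omega$, and Proposition~\ref{prop:rep} provides $\psi$.

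The relation $\hat\psi\circ E=E\circ\psi$ defines a univalent map from the punctured disk $\{0<|z|<e^{-\epsilon'}\}$ to $\C^*$. It sends a circle about $0$ to a curve of
winding number one about $0$, so it extends univalently with $\hat\psi(0)=0$. Its image is connected, and hence lies in the component of $\dom\cH_f$ containing $0$. By
\eqref{eq:F} and $e^{-\epsilon'}\geq1-\epsilon'$,
\[v\cdot\cH_f\circ\hat\psi=F\qquad\text{on }\D_{1-\epsilon'}.\]
Thus the upper renormalization of $f$, normalized as $z\mapsto v\,\cH_f(\hat\psi'(0)z)$, has a restriction in $\cF(1-\epsilon')$. In particular it has at least the structure $\cB$.

By Proposition~\ref{prop:rep}, the same holds for the upper renormalization of $f^*$. Since $h_{f^*}=(h_f)^*$ and $E(\bar Z)=1/\overline{E(Z)}$, we have
$(\cH_{f^*})^*(z)=1/\cH_f(1/z)$. So the lower renormalization of $f$ is conjugate by $z\mapsto\bar z$ to the upper renormalization of $f^*$. It therefore has at least the
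structure conjugate to $\cB$.
\end{proof}

\noindent\textbf{Remark.} The Main Theorem only requires $\epsilon'<\epsilon$, and we have not optimized the exponent $1/5$. The closing remarks of the arXiv version of
\cite{Ch} state a rate of the form $\exp(C-c/\epsilon)$, which we do not claim.

\end{document}
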